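\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\io}{\int_\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Bal}{\mathfrak{B}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\sc #1:}\ }

\begin{document}

\title{\bf Global exact controllability of a diffuse interface model of tumor growth by a localized nutrient supply}
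\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\noindent{\bf Abstract.}
We consider the three-dimensional Cahn--Hilliard tumor model of Hawkins-Daarud, van der Zee and Oden, with the logarithmic potential and a proliferation function that vanishes exactly at the pure phases. The only control is a bounded source in the nutrient equation, supported in an arbitrary open set. We prove that any initial state can be steered exactly to any trajectory in any positive time. No smallness or separation assumption is made, and no viscosity is added. Moreover, any prescribed continuous tumor evolution can be tracked in the maximum norm, with arbitrary accuracy, at the final time and at all times outside a set of arbitrarily small measure. The proof uses the singularity of the potential: large sources drive Hele-Shaw fronts, and alternating fronts leave behind laminates of any prescribed density.

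\medskip
\noindent{\bf AMS (MOS) subject classification:} 93B05, 35K55, 35R35, 49J20, 92C50.

\section{Introduction}

Fix a time $T>0$, a smooth bounded domain $\Omega\subset\RR^3$ with outer normal ${\bf n}$, and a nonempty open set $\omega\subset\Omega$. Write $Q:=\Omega\times(0,T)$ and $\Sigma:=\partial\Omega\times(0,T)$. Our subject is the following exact controllability problem.

\medskip
\noindent{\bf (EC)}\quad Given an initial state $(\vp_0,\s_0)$ and an arbitrary evolution $(\hat\vp,\hat\mu,\hat\s)$ of the system below with $u=g$, find a control
\begin{equation}\label{U}
v\in\cU:=\{v\in L^\infty(Q):\ v=0\ \text{outside }\omega\times(0,T)\}
\end{equation}
such that, for $u=g+v$, the solution to
\begin{align}
&\pt\vp-\Delta\mu=P(\vp)(\s-\mu)\quad\text{in }Q,\label{ss1}\\
&\mu=-\Delta\vp+F'(\vp)\quad\text{in }Q,\label{ss2}\\
&\pt\s-\Delta\s=-P(\vp)(\s-\mu)+u\quad\text{in }Q,\label{ss3}\\
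&\dn\vp=\dn\mu=\dn\s=0\quad\text{on }\Sigma,\label{ss4}\\
&\vp(0)=\vp_0,\quad\s(0)=\s_0\quad\text{in }\Omega\label{ss5}
\end{align}
satisfies $\vp(T)=\hat\vp(T)$ and $\s(T)=\hat\s(T)$.

\medskip
The model comes from \cite{HZO}. The variable $\vp$ equals $1$ in the tumor and $-1$ in healthy tissue, $\mu$ is the chemical potential, and $\s$ is the nutrient. The function $g$ is a fixed background supply, and $v$ is the therapy. We take for $F$ the Flory--Huggins potential, and for $P$ a function that is positive in $(-1,1)$ and vanishes at $\pm1$, such as $P(r)=p_0(1-r^2)$. This $P$ is the example given in \cite{FGR}, where the logarithmic potential is singled out as the physically more relevant one.

Colli, Gilardi, Rocca and Sprekels \cite{CGRS} began the control theory of this system. For potentials of polynomial growth and box constraints on the control, they derived first-order optimality conditions for the cost
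\begin{equation}\label{cost}
\mathcal J(\vp,v)=\frac{\beta_Q}2\int_Q|\vp-\vp_Q|^2+\frac{\beta_\Omega}2\io|\vp(T)-\vp_\Omega|^2+\frac{\beta_u}2\int_Q|v|^2 .
\end{equation}
Such conditions describe a best therapy. They do not tell us whether any therapy comes close to the desired evolution $\vp_Q$ and the desired final distribution $\vp_\Omega$. Both \cite{CGRS} and \cite{CRW} also point out that one would prefer closeness in the maximum norm. For the above $F$ and $P$, and without an a priori bound on the dose, we answer these questions as follows.
\begin{enumerate}
\item[(i)] Problem {\bf (EC)} is solvable for every $T$, every $\omega$, and all initial states of both evolutions in the natural energy class (Theorem~\ref{main}).
\item[(ii)] Every continuous $\vp_Q$ with $|\vp_Q|\le1$ can be tracked in the maximum norm, with arbitrary accuracy, at time $T$ and at all times outside a set of arbitrarily small measure. A prescribed nutrient evolution can be tracked simultaneously (Theorem~\ref{track}). Hence the two tracking terms in \eqref{cost} can be made arbitrarily small for all targets with values in $[-1,1]$ (Corollary~\ref{value}).
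\end{enumerate}
The target in (ii) need not satisfy any equation. Nothing of this kind is true for linear parabolic equations, where the equation outside $\omega$ survives passage to the limit.

The literature following \cite{CGRS} treats, among other things, free treatment times \cite{CRW}, singular potentials in the presence of relaxation terms \cite{CSS}, and sliding modes for a viscous model \cite{CGMR}. Local feedback stabilization of a Cahn--Hilliard system is studied in \cite{BCGM}. Local exact controllability is known for one-dimensional Cahn--Hilliard models with polynomial nonlinearity \cite{Gu,BDMM}, and for a fourth-order equation in one dimension controlled through a heat equation \cite{CC}. The closest global result known to us is \cite{HMT}. It concerns the cubic Cahn--Hilliard equation on a torus; the control acts directly on that equation and, in the large-data stage, consists of Fourier modes and so is not localized in space. We know of no earlier exact controllability result for \eqref{ss1}--\eqref{ss5}, even a local one.

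There are three difficulties. The state is confined to $|\vp|<1$, so the large oscillations produced by linear controls are not available. The control reaches $\vp$ only through a coefficient that degenerates at $\pm1$. Finally, it is an open problem in three dimensions whether solutions stay away from $\pm1$ (see \cite{GGG}), so we cannot linearize at will.

We turn the first two difficulties to our advantage. Under a large source in $\omega$, the phase variable saturates and its evolution becomes a Hele-Shaw flow, which crosses $\Omega$ in an arbitrarily short time. A sequence of nested fronts of alternating sign leaves a laminate behind, and its local density can be prescribed from $\omega$ by unique continuation. This is the main new step. It allows us to remove the tumor almost completely. The nutrient then decouples, because $P(-1)=0$, and can be controlled as a solution to the heat equation. A second sequence of fronts builds the desired tumor without disturbing the nutrient. The third difficulty is avoided by joining the target during a time interval on which it is separated.

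Several tools are borrowed. We describe the fronts by partial balayage \cite{GS,GR}; their evolution is a sweeping process in the sense of \cite{Mo}, and the effect of nested reversals is the memory rule familiar from hysteresis \cite{Vi}. Combining fast large controls with a local result is a standard strategy \cite{Co}. Runge approximation was used to move fluid interfaces in \cite{GH}. Our Carleman estimate uses the two weights of \cite{FI}, and the final iteration is in the spirit of \cite{LR}. A fourth-order parabolic Carleman estimate for other boundary conditions is proved in \cite{GK}.

\paragraph{Plan of the paper.} Section 2 is preparatory and collects the properties of the state system that we need. The Hele-Shaw construction is carried out in Section 3, and local exact controllability is proved in Section 4. Section 5 contains the main results and a discussion of their limits.

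\medskip
We put
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{w\in H^2(\Omega):\dn w=0\text{ on }\partial\Omega\},
\]
and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|$ for that of $H$. The Laplacian always carries the Neumann condition. The mean value of $w$ is $\overline w$. We denote by $\cN w$ the solution with mean zero to $-\Delta\cN w=w-\overline w$, and set $\|w\|_*:=\|\nabla\cN w\|$. Then $\|w\|_*+|\overline w|$ is an equivalent norm on $V'$, and $\|\cN w\|_\infty\le C\|w\|$. We often use $V\subset L^6(\Omega)$ and $W\subset C^0(\overline\Omega)$. Constants $C,c>0$ may change from line to line.

\section{General assumptions and preliminary results on the state system}

The following assumptions are in force throughout.

\medskip
\noindent{\bf (H1)}\quad $F(r)=\frac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\theta_0}2r^2$, with $\theta>0$ and $\theta_0\ge0$.

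\smallskip
\noindent{\bf (H2)}\quad $P\in C^2([-1,1])$, $P>0$ in $(-1,1)$, and $P(-1)=P(1)=0$.

\smallskip
\noindent{\bf (H3)}\quad $g\in L^2(Q)$.

\medskip
Thus $F'(r)=f(r)-\theta_0r$, where $f:=\theta\operatorname{artanh}$ is increasing and has a bounded convex primitive. The state space is
\[
\cX:=\{(\vp,\s)\in V\times V:\ |\vp|\le1,\ \vp\not\equiv1,\ \vp\not\equiv-1\}.
\]
An element of $V$ that takes only the values $\pm1$ is constant. Hence $\io P(\vp)>0$ on $\cX$.

We abbreviate $R:=P(\vp)(\s-\mu)$. It is useful to study the \emph{extended system}, in which \eqref{ss1} is replaced by
\begin{equation}\label{ext}
\pt\vp-\Delta\mu=R+P(\vp)\zeta,\qquad\zeta\in L^\infty(Q).
\end{equation}
The state system is the case $\zeta=0$. A \emph{solution} is a triple with
\begin{gather*}
\vp\in H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad\mu\in L^2(0,T;V),\\
\s\in H^1(0,T;H)\cap L^2(0,T;W),
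\end{gather*}
such that $|\vp|<1$ a.e., $(\vp(t),\s(t))\in\cX$ for all $t$, \eqref{ext} holds in $V'$, and \eqref{ss2}, \eqref{ss3}, \eqref{ss5} hold almost everywhere. Note that $f(\vp)\in L^2(Q)$, and that solutions on adjacent time intervals can be concatenated. All results below apply equally to subintervals of $[0,T]$.

Let $q:=PF'$, and let $L(r):=r\ln(e/r)$, which is increasing and concave on $[0,1]$. Then
\begin{equation}\label{R}
\begin{gathered}
R=P(\vp)(\s+\Delta\vp)-q(\vp),\\
P(r)\le C(1-r^2),\qquad|q(r)|\le CL(1-r^2),\qquad|q'|\le C(1+|f|).
\end{gathered}
\end{equation}
For a constant $m$, testing \eqref{ext} by $\vp-m$ gives
\begin{equation}\label{L2}
\frac12\frac d{dt}\|\vp-m\|^2+D=\io(R+P(\vp)\zeta)(\vp-m),
\end{equation}
where $D:=\io\nabla\mu\cdot\nabla\vp=\|\Delta\vp\|^2+\io F''(\vp)|\nabla\vp|^2$. The last identity is justified by truncating $f$. We have the two lower bounds
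\begin{equation}\label{D}
D\ge\tfrac34\|\Delta\vp\|^2-C\|\vp-m\|^2,\qquad D\ge\tfrac34\|\Delta\vp\|^2-C\io(1-\vp^2).
\end{equation}
The first follows from $F''\ge-\theta_0$ and $\|\nabla\vp\|^2\le\|\vp-m\|\,\|\Delta\vp\|$. The second follows from $F''(r)\ge-C(1-r^2)$ and the Gagliardo--Nirenberg inequality $\|\nabla\vp\|_4^2\le C\|\vp\|_\infty\|\Delta\vp\|$.

\begin{theorem}\label{wp}
{\rm (i)} For $(\vp_0,\s_0)\in\cX$, $u\in L^2(Q)$ and $\zeta\in L^\infty(Q)$, the extended system has exactly one solution. A solution also exists if $\zeta=Z(x,t,\vp)$, where $Z$ is bounded, measurable, and uniformly Lipschitz in its last variable.

{\rm (ii)} Let $(\vp_0^k,\s_0^k,u_k,\zeta_k)$ and $(\vp_0,\s_0,u,\zeta)$ be such data. Suppose that $\vp_0^k\to\vp_0$ weakly in $V$, $\s_0^k\to\s_0$ in $H$, $u_k\to u$ in $L^2(Q)$, and $\zeta_k\to\zeta$ boundedly almost everywhere. Then $\vp_k\to\vp$ in $C^0([0,T];H)$, $\s_k\to\s$ in $C^0([0,T];H)\cap L^2(0,T;V)$, and $(\vp_k,\mu_k)$ is bounded in $L^2(0,T;W\times V)$.
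\end{theorem}

\begin{proof}
\step{The pure phases are not reached} Let $y(t)$ be the mean value of $1-\vp(t)^2$. Use \eqref{L2} with $m=0$, the second bound in \eqref{D}, and \eqref{R}. The term $\io(1-\vp^2)|\Delta\vp|\le Cy^{1/2}\|\Delta\vp\|$ can be absorbed, and Jensen's inequality gives
\begin{equation}\label{osg}
y'\ge-C\,(1+\|\s\|_\infty+\|\zeta\|_\infty)\,L(y).
\end{equation}
This is an upper bound for the derivative of $\ln\ln(e/y)$. Hence $y$ stays above a positive constant that depends only on $y(0)$, $\|\s\|_{L^1(0,T;L^\infty(\Omega))}$ and $\|\zeta\|_{L^\infty(Q)}$.

\step{Existence} Extend $P$ by zero and $Z$ constantly in $\vp$, and replace $f$ by its Yosida approximation $f_\lambda$. For small $\lambda$, the resulting potential satisfies $F_\lambda(r)\ge(|r|-1)_+^2/(4\lambda)-C$. All nonlinearities are now Lipschitz, and the Faedo--Galerkin scheme of \cite{FGR} applies. Its energy identity is
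\[
\frac d{dt}\io\Big(\frac{|\nabla\vp|^2+\s^2}2+F_\lambda(\vp)\Big)+\|\nabla\mu\|^2+\|\nabla\s\|^2+\io P(\vp)(\s-\mu)^2=\io\big(u\s+P(\vp)\zeta\mu\big).
\]
Writing $\mu=\s-(\s-\mu)$, we bound the right-hand side by $\frac12\io P(\vp)(\s-\mu)^2+C(1+\|u\|^2+\|\s\|^2)$. We also have $\|\Delta\vp\|^2\le\|\nabla\mu\|\,\|\nabla\vp\|+\theta_0\|\nabla\vp\|^2$. Therefore the following are bounded, uniformly in $\lambda$:
\begin{equation}\label{bds}
\begin{gathered}
\vp\ \text{ in }H^1(0,T;V')\cap L^\infty(0,T;V)\cap L^2(0,T;W),\\
\nabla\mu,\ P(\vp)^{1/2}\mu,\ R\ \text{ in }L^2(Q),\qquad\s-e^{t\Delta}\s_0\ \text{ in }H^1(0,T;H)\cap L^2(0,T;W).
\end{gathered}
\end{equation}
The bounds depend on the data only through $\|\vp_0\|_V$, $\|\s_0\|$, $\|u\|_{L^2(Q)}$ and $\sup|Z|$.

By \cite{Si}, a subsequence of $(\vp_\lambda,\s_\lambda)$ converges in $C^0([0,T];H)\cap L^2(0,T;V)$. The limit satisfies $|\vp|\le1$ and $\s\in L^2(0,T;W)$. Let $[0,T_1]$ be an interval on which $y>0$. There $\io P(\vp_\lambda)\ge c$ for small $\lambda$, so \eqref{bds} and Poincar\'e's inequality bound $\mu_\lambda$ in $L^2(0,T_1;V)$. By \eqref{ss2}, $f_\lambda(\vp_\lambda)$ is bounded in $L^2(\Omega\times(0,T_1))$, and maximal monotonicity identifies its weak limit as $f(\vp)$. So the limit is a solution on $[0,T_1]$. By \eqref{osg}, $y$ has no first zero in $[0,T]$, and we may take $T_1=T$.

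\step{Uniqueness} Let $\vp,\mu,\s$ now denote the differences of two solutions, which we index by $1$ and $2$. Put $p:=P(\vp_1)$ and $A(t):=-\Delta+p(t)$. Since $\io p\ge c$, the operators $A(t):V\to V'$ and $A(t):W\to H$ are isomorphisms, uniformly in $t$. For $z:=A^{-1}\vp\in C^0([0,T];W)$, the quantities $e:=\io\vp z$, $\|z\|_V^2$ and $\|\vp\|_{V'}^2$ are comparable. We have
\[
\pt\vp+A\mu=p\,\s+(p-P(\vp_2))(\s_2-\mu_2+\zeta).
\]
The symmetry of $A$ gives
\[
e(t)-e(t')=\io(\vp(t)-\vp(t'))(z(t)+z(t'))-\io(p(t)-p(t'))\,z(t)z(t').
\]
Since $p\in H^1(0,T;W')$, it follows that $e$ is absolutely continuous, with
\[
e'=2\langle\pt\vp,z\rangle-\langle\pt\vp_1,P'(\vp_1)z^2\rangle .
\]
We estimate the terms by
\begin{gather*}
\langle A\mu,z\rangle=\io\mu\vp\ge\|\nabla\vp\|^2-\theta_0\|\vp\|^2,\qquad\|\vp\|^2\le\|\vp\|_V\|\vp\|_{V'},\\
\Big|\io(p-P(\vp_2))(\s_2-\mu_2+\zeta)z\Big|\le C\|\vp\|_3\,\|\s_2-\mu_2+\zeta\|\,\|z\|_6,\\
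\|P'(\vp_1)z^2\|_V\le C(1+\|\vp_1\|_W)\|z\|_V^2+C\|\vp\|\,\|z\|_V .
\end{gather*}
Young's inequality then yields, with some $k\in L^1(0,T)$,
\begin{equation}\label{stab}
e'+\|\vp\|_V^2\le k\,e+\|\s\|^2 .
\end{equation}
Next, test the difference of the equations \eqref{ss3} by $w:=(1-\Delta)^{-1}\s$. By \eqref{R},
\begin{gather*}
R_1-R_2=p\,(\s+\Delta\vp)+(p-P(\vp_2))(\s_2+\Delta\vp_2)-(q(\vp_1)-q(\vp_2)),\\
|q(\vp_1)-q(\vp_2)|\le C(1+|f(\vp_1)|+|f(\vp_2)|)\,|\vp| .
\end{gather*}
After an integration by parts in $\io p\,w\,\Delta\vp$, we obtain
\[
\Big|\io(R_1-R_2)w\Big|\le\big(C\|\s\|+k_1\|\vp\|_V\big)\|w\|_V
\]
with some $k_1\in L^2(0,T)$. Hence $\frac d{dt}\|\s\|_{V'}^2+\|\s\|^2\le\|\vp\|_V^2+k\|\s\|_{V'}^2$ for a larger $k\in L^1(0,T)$. Adding \eqref{stab} and applying Gronwall's lemma, we get uniqueness.

Finally, the solutions in (ii) obey \eqref{bds} uniformly in $k$. The compactness argument used for existence applies to them as well, and uniqueness identifies the limit.
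\end{proof}

Our controls will produce states with very large energy. It is therefore important that the next estimates do not involve $\|\vp_0\|_V$.

\begin{lemma}\label{free}
{\rm (i)} With a constant that depends only on $\Omega$, $T$, $F$ and $P$, every solution satisfies
\[
\|\s\|^2_{C^0([0,T];H)}+\|\Delta\vp\|_{L^2(Q)}^2+\|R\|_{L^2(Q)}^2\le C\big(1+\|\s_0\|^2+\|u\|_{L^2(Q)}^2+\|P(\vp)\zeta\|_{L^1(Q)}\big).
\]
{\rm (ii)} Let $\zeta=0$, and let $(\s_0,u)$ range over a bounded subset of $H\times L^2(Q)$. Then $\|R\|_{L^2(Q)}\to0$ uniformly as $\|1+\vp_0\|\to0$.
\end{lemma}

\begin{proof}
For (i), add \eqref{L2} with $m=0$ to \eqref{ss3} tested by $\s$. Then use \eqref{D}, the bound $|R|\le C(1+|\s|+|\Delta\vp|)$, and Gronwall's lemma.

For (ii), put $\psi:=(1+\vp)/2\in[0,1]$. By \eqref{R}, $|R|\le C\psi(|\s|+|\Delta\vp|)+CL(\psi)$. Moreover $\psi L(\psi)\le L(\psi^2)$, $\|\psi\|_\infty\le C(\|\psi\|+\|\Delta\vp\|)$, and $\|\s\|\le C$ by (i). Thus \eqref{L2} with $m=-1$ shows that the mean value $Y$ of $\psi^2$ satisfies
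\[
Y'+c\|\Delta\vp\|^2\le CL(Y).
\]
Consequently $\sup Y\to0$ and $\|\Delta\vp\|_{L^2(Q)}\to0$ as $Y(0)\to0$. Since $\|R\|\le C(\|\psi\|+\|\Delta\vp\|+\|L(\psi)\|)$, the assertion follows.
\end{proof}

Let $W_2:=\{w\in W:\Delta w\in W\}$. We call a solution to the state system \emph{regular} on a compact interval $I$ if
\begin{equation}\label{reg}
\|\vp\|_{L^\infty(\Omega\times I)}<1,\qquad\vp\in H^1(I;H)\cap C^0(I;W)\cap L^\infty(I;H^3(\Omega))\cap L^2(I;W_2).
\end{equation}

\begin{theorem}\label{regular}
Every solution to the state system is regular on some compact interval $I\subset(0,T)$ of positive length.
\end{theorem}

\begin{proof}
Let $t_0\in(0,T)$ be a point at which $\vp$ is differentiable with values in $V'$. The proof of \eqref{stab} did not use \eqref{ss3}, so \eqref{stab} applies to the solution and its time shifts, with $\|k\|_{L^1}$ bounded independently of the shift. Since $\pt\s\in L^2(Q)$, we obtain $\pt\vp\in L^\infty(t_0,T;V')\cap L^2(t_0,T;V)$. The equation $(-\Delta+P(\vp))\mu=P(\vp)\s-\pt\vp$ then gives $\mu\in L^\infty(t_0,T;V)\cap L^2(t_0,T;W)$. By \eqref{D}, $\vp\in L^\infty(t_0,T;W)$, so $\vp$ is continuous on $\overline\Omega\times[t_0,T]$.

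The maximum principle, applied to $-\Delta\vp+f(\vp)=\mu+\theta_0\vp$, yields $\|f(\vp(t))\|_\infty\le\|\mu(t)\|_\infty+\theta_0<\infty$ for almost every $t>t_0$. By continuity, $\vp$ is separated from $\pm1$ on an interval $I$ around such a time. There $\Delta\vp=F'(\vp)-\mu\in L^\infty(I;V)\cap L^2(I;W)$, and \eqref{reg} follows.
\end{proof}

\section{Approximate steering of the tumor fraction}

We first study a limit model that involves neither $F$ nor $P$. Its states are densities with values in $[0,1]$. Mass is added to a density, and the excess over $1$ spreads to the places where there is room for it. This operation is partial balayage \cite{GS,GR}. We include a proof of the properties we need.

\begin{lemma}\label{bal}
Let $b\in L^\infty(\Omega)$ satisfy $\overline b<1$. There is a unique $U=U[b]\in W$ such that
\begin{equation}\label{obst}
U\ge0,\qquad\Bal b:=b+\Delta U\le1,\qquad\Bal b=1\ \text{ a.e. on }\{U>0\}.
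\end{equation}
It belongs to $C^1(\overline\Omega)$, and the following holds.

{\rm (i)} $\Bal b$ has the same mean value as $b$, and $\Bal b=b$ a.e. on $\{U=0\}$.

{\rm (ii)} If $b\le b'$, then $U[b]\le U[b']$ and $\Bal b\le\Bal b'$. In general, $\|\Bal b-\Bal b'\|_1\le\|b-b'\|_1$.

{\rm (iii)} Let $0\le a\le1$, $h\in L^\infty(\Omega)$, $h\ge0$ and $\overline a+\overline h<1$. Then $s\mapsto U[a+sh]$ is Lipschitz from $[0,1]$ into $V$. Its derivative $\nu$ and the densities $a(s):=\Bal(a+sh)$ satisfy
\[
\partial_sa-\Delta\nu=h,\qquad\nu\ge0,\qquad\nu\,(1-a(s))=0,\qquad a(0)=a.
\]
\end{lemma}

\begin{proof}
Minimize $\io(\frac12|\nabla U|^2+(1-b)U)$ over the nonnegative elements of $V$. This functional is coercive because $\overline b<1$. The Lewy--Stampacchia inequality \cite{Ro} gives $\min\{b,1\}\le b+\Delta U\le1$, and \eqref{obst} follows. For any $U\in W$ satisfying \eqref{obst}, we have $\Delta U=0$ a.e. on $\{U=0\}$. This proves (i) and shows that $\Delta U$ is bounded, so that $U\in C^1(\overline\Omega)$. The set $\{U=0\}$ has positive measure, since $\overline b<1$.

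Let $b\le b'$, with potentials $U$ and $U'$. As $\Bal b=1$ on $\{U>U'\}$,
\[
\|\nabla(U-U')^+\|^2=\io\big(b-b'-(\Bal b-\Bal b')\big)(U-U')^+\le0 .
\]
So $(U-U')^+$ is constant. It vanishes on $\{U=0\}$, whence $U\le U'$. In particular, $U$ is unique. Considering $\{U'>0\}$ and $\{U'=0\}$ separately, we get $\Bal b\le\Bal b'$. For general $b$ and $b'$, the $L^1$ bound follows from (i) by comparing both with $\min\{b,b'\}$.

In (iii), let $s>s'$ and $G:=U[a+sh]-U[a+s'h]\ge0$. Since $a(s)\ge a(s')$, we have $\|\nabla G\|^2\le(s-s')\io hG$. Moreover, $G$ vanishes on the fixed set $\{U[a+h]=0\}$, so Poincar\'e's inequality gives the Lipschitz bound. Finally, $G$ vanishes a.e. where $a(s)<1$, and this property passes to the derivative.
\end{proof}

Let $h\ge0$ be bounded and vanish outside $\omega$. We define two \emph{moves} on densities $0\le a\le1$:
\[
\text{filling: }\ a\mapsto\Bal(a+h),\qquad\qquad\text{draining: }\ a\mapsto1-\Bal(1-a+h).
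\]
They change the mean value by $\overline h$ and $-\overline h$, respectively, and both are contractions in $L^1(\Omega)$. A \emph{program} is a finite sequence of moves. It is \emph{admissible} for $a$ if the mean value after each move lies in $(0,1)$. The next theorem is the core of the paper.

\begin{theorem}\label{print}
Let $a_0$ and $a^*$ be densities with values in $[0,1]$, and let $0<\overline{a_0}<1$. Then admissible programs carry $a_0$ arbitrarily close to $a^*$ in $V'$.
\end{theorem}

\begin{proof}
We may assume that $\inf a^*>0$. All densities lie in $[0,1]$, so it is enough to approximate $a^*$ in $W'$, a space into which $L^1(\Omega)$ embeds continuously. A single draining move brings $a_0$ arbitrarily close to $0$ in $L^1(\Omega)$. By the contraction property, it therefore suffices to construct programs that start from $0$.

\step{A family of fronts} Given $\delta>0$, choose a ball $B\Subset\omega$ and numbers $1<\alpha<\beta<|\Omega|/|B|$ such that
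\[
|\Omega|-(\beta-\alpha)|B|<\delta .
\]
Let $\chi$ be the indicator function of $B$. For $0\le s\le\beta$, put $w_s:=\Bal(s\chi)$ and $U_s:=U[s\chi]$.

For $s>1$, the open set $O_s:=\{x\in\Omega:U_s(x)>0\}$ contains $B$, since $\Delta U_s\le1-s<0$ in $B$. It is also connected. Indeed, on a component $O'$ disjoint from $B$ we would have $\Delta U_s=1$, and testing by $U_s1_{O'}\in V$ would give $\int_{O'}|\nabla U_s|^2=-\int_{O'}U_s<0$. It follows that
\begin{equation}\label{runge}
\{k+\Delta\psi:\ k\in L^\infty(B),\ \psi\in C_c^\infty(O_s)\}\quad\text{is dense in }L^1(O_s),
\end{equation}
where $k$ is extended by zero. In fact, a bounded function that annihilates this space is harmonic in $O_s$ and vanishes in $B$, so it is zero.

Let $J$ be a large integer, $\tau:=(\beta-\alpha)/J\le1$, and $s_j:=\alpha+j\tau$. For $0\le j<J$, define
\[
G_j:=\frac{U_{s_j}-U_{s_{j-1}}}\tau\ge0,\qquad h_j:=\chi+\Delta G_j=\frac{w_{s_j}-w_{s_{j-1}}}\tau\ge0 .
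\]
One should think of $h_j$ as the source $\chi$, moved up to the front. It vanishes outside $O_{s_j}$. By \eqref{runge}, there are $k_j\in L^\infty(B)$ and $\psi_j\in C_c^\infty(O_{s_j})$ such that
\begin{equation}\label{rj}
r_j:=k_j+\Delta\psi_j-(1-a^*)h_j\quad\text{satisfies}\quad\|r_j\|_1\le\tau,\quad\io r_j=0 .
\end{equation}
The last condition is arranged by adding a small multiple of $\chi$ to $k_j$. Now choose $\eta=\tau/N$, with an integer $N$ so large that
\begin{equation}\label{eta}
\eta|k_j|\le1\quad\text{and}\quad\eta|\psi_j|\le U_{s_j}\qquad\text{for all }j .
\end{equation}
From now on, $s$ runs through the grid $\{\alpha,\alpha+\eta,\dots,\beta-\eta\}$, and $j=j(s)$ is determined by $s_j\le s<s_{j+1}$.

\step{The laminate} We have
\[
s\chi+\eta h_j+\Delta(U_{s+\eta}-\eta G_j)=w_{s+\eta},\qquad0\le\eta G_j\le U_{s_j}\le U_{s+\eta}.
\]
By uniqueness in \eqref{obst}, $\Bal(s\chi+\eta h_j)=w_{s+\eta}$, with potential $U_{s+\eta}-\eta G_j$. Put
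\[
b_s:=s\chi+\eta(1-a^*)h_j,\qquad\tilde w_s:=\Bal b_s,\qquad\tilde U_s:=U[b_s].
\]
Since $s\chi\le b_s\le s\chi+\eta h_j$, Lemma~\ref{bal}(ii) gives
\begin{equation}\label{sand}
w_s\le\tilde w_s\le w_{s+\eta},\qquad U_s\le\tilde U_s\le U_{s+\eta}-\eta G_j .
\end{equation}
Hence the layer $\ell_s:=w_{s+\eta}-\tilde w_s\ge0$ can be written as
\begin{equation}\label{layer}
\ell_s=\eta\,a^*h_j+\Delta D_s,\qquad0\le D_s:=U_{s+\eta}-\eta G_j-\tilde U_s\le U_{s+\eta}-U_s-\eta G_j .
\end{equation}
Define $A_\beta:=0$ and $A_s:=A_{s+\eta}+\ell_s$. By \eqref{sand} and downward induction,
\begin{equation}\label{As}
0\le A_s\le w_\beta-\tilde w_s\le w_\beta-w_s .
\end{equation}
When we sum \eqref{layer} over the grid, all terms telescope. With $D:=\sum_sD_s$, we find
\[
A_\alpha=a^*(w_{\beta-\tau}-w_{\alpha-\tau})+\Delta D,\qquad0\le D\le U_\beta-U_{\beta-\tau}.
\]
The function $w_{\beta-\tau}-w_{\alpha-\tau}$ takes values in $[0,1]$ and has integral $(\beta-\alpha)|B|$. Therefore
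\begin{equation}\label{close}
\|A_\alpha-a^*\|_{W'}\le C\delta+C\|U_\beta-U_{\beta-\tau}\|,
\end{equation}
and the last term tends to zero as $J\to\infty$, by Lemma~\ref{bal}(iii).

\step{The program} For $s=\beta-\eta,\beta-2\eta,\dots,\alpha$, in this order, we fill with $(s+\eta)\chi$ and then drain with $s\chi+\eta k_j$. Both sources are supported in $\overline B$, and they are nonnegative by \eqref{eta}. We claim that this pair of moves carries $A_{s+\eta}$ to $A_s$, up to an error of at most $\eta\tau$ in $L^1(\Omega)$.

Since $0\le A_{s+\eta}\le1-w_{s+\eta}$, the function
\[
c_s:=A_{s+\eta}+w_{s+\eta}=A_{s+\eta}+(s+\eta)\chi+\Delta U_{s+\eta}
\]
is at most $1$, and it equals $1$ on $\{U_{s+\eta}>0\}$. So the filling move produces exactly $c_s$. For the draining move, \eqref{rj} gives
\[
(1-c_s+s\chi+\eta k_j-\eta r_j)+\Delta(\tilde U_s+\eta\psi_j)=1-c_s+\tilde w_s=1-A_s\le1 .
\]
By \eqref{eta} and \eqref{sand}, $\tilde U_s+\eta\psi_j$ is nonnegative, and it is positive only where $\tilde U_s>0$. There $\tilde w_s=1$, so $A_s=0$ by \eqref{As}. Moreover, $\overline{A_s}>0$, because $\io\ell_s=\eta\io a^*h_j>0$. Thus
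\[
\Bal(1-c_s+s\chi+\eta k_j-\eta r_j)=1-A_s .
\]
Omitting $\eta r_j$ changes the left-hand side by at most $\eta\tau$ in $L^1(\Omega)$, and the claim is proved.

Since $\io r_j=0$, the mean values along the program are exactly $\overline{c_s}\le\overline{w_\beta}<1$ and $\overline{A_s}>0$. Hence the program is admissible. By the contraction property, its output differs from $A_\alpha$ by at most $(\beta-\alpha)\tau$ in $L^1(\Omega)$. In view of \eqref{close}, we conclude by choosing first $\delta$ small and then $J$ large.
\end{proof}

We now show that the state system can carry out any admissible program in an arbitrarily short time, with almost no net effect on the nutrient.

\begin{theorem}\label{steer}
Let the state $(\vp_0,\s_0)\in\cX$ be prescribed at a time $t_0\in[0,T)$, and let $\vp^*\in V$ satisfy $\|\vp^*\|_\infty<1$. For every $\delta>0$, there are $\tau\in(0,\min\{\delta,T-t_0\})$ and $v\in\cU$ such that the solution to the state system with $u=g+v$ satisfies
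\[
\|\vp(t_0+\tau)-\vp^*\|+\|\s(t_0+\tau)-\s_0\|\le\delta,\qquad\|\vp(t_0+\tau)\|_V\le K .
\]
The constant $K$ depends only on $\Omega,T,F,P,g$, on $\vp^*$, and on a bound for $\|\s_0\|$.
\end{theorem}

\begin{proof}
Let $d>0$ be small. Apply Theorem~\ref{print} to $a_0=(1+\vp_0)/2$ and $a^*=(1+\vp^*)/2$. Realize each move by Lemma~\ref{bal}(iii), concatenate the resulting paths, rescale the parameter to $[0,1]$, and return to the variable $2a-1$. We obtain $\rho\in H^1(0,1;V')$, $\nu\in L^\infty(0,1;V)$, and a bounded function $h$ vanishing outside $\omega\times(0,1)$, such that
\begin{equation}\label{sweep}
\partial_s\rho-\Delta\nu=h,\quad|\rho|\le1,\quad\nu\rho=|\nu|,\quad\rho(0)=\vp_0,\quad\|\rho(1)-\vp^*\|_{V'}<d .
\end{equation}
By admissibility, $|\overline\rho|\le1-2\kappa$ on $[0,1]$ for some $\kappa>0$.

\step{The fast limit} In this step, constants may depend on $\rho,\nu,h,\kappa$, but not on the small parameter $\eps>0$. Choose $\gamma>0$ such that $P(r)<\gamma$ implies $|f(r)|\ge\eps^{-2}$. On $[t_0,t_0+\eps]$, solve the extended system with $u=g$ and the feedback
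\[
\zeta=\frac{h(x,s)}{\eps\max\{P(\vp),\gamma\}},\qquad s:=\frac{t-t_0}\eps .
\]
In the variable $s$, equation \eqref{ext} reads
\begin{equation}\label{fast}
\partial_s\vp-\Delta(\eps\mu)=h+E,\qquad|E|\le\eps|R|+|h|\,1_{\{P(\vp)<\gamma\}} .
\end{equation}
The $L^1$ norm of $P(\vp)\zeta$ in the variables $(x,t)$ is at most that of $h$ in $(x,s)$. So Lemma~\ref{free}(i) and the Cauchy--Schwarz inequality give
\begin{equation}\label{small}
\int_0^1\eps\,(\|R\|+\|\Delta\vp\|)\,ds=\int_{t_0}^{t_0+\eps}(\|R\|+\|\Delta\vp\|)\,dt\le C\sqrt\eps .
\end{equation}
In particular, $\s(t_0+\eps)\to\s_0$ in $H$ as $\eps\to0$, by \eqref{ss3}.

Put $e:=\vp-\rho$, and let $[0,s^*]\subset[0,1]$ be the largest interval on which $|\overline e|\le\kappa$. There $|\overline\vp|\le1-\kappa$, so $f(\vp)(\vp-\overline\vp)\ge\frac\kappa2|f(\vp)|-C$. Testing \eqref{fast} by $\cN\vp$, which is uniformly bounded, and using \eqref{small}, we find
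\begin{equation}\label{fL1}
\eps\int_0^{s^*}\|f(\vp)\|_1\,ds\le C .
\end{equation}
Hence $\{P(\vp)<\gamma\}$ has measure at most $C\eps$ in $\Omega\times(0,s^*)$, and $\int_0^{s^*}\|E\|_1\,ds\le C\sqrt\eps$. As $\partial_s\overline e=\overline E$, we get $|\overline e|\le C\sqrt\eps$ on $[0,s^*]$. Thus $s^*=1$ for small $\eps$.

Now test the difference of \eqref{fast} and \eqref{sweep} by $\cN e$:
\[
\frac12\frac d{ds}\|e\|_*^2+\io(\eps\mu-\nu)\,e\le C\|E\|_1+\overline e\io(\eps\mu-\nu).
\]
Here $-\nu e=|\nu|-\nu\vp\ge0$. Since $f$ has a bounded convex primitive, $f(\vp)e\ge-C$, and so $\io\mu e\ge-C(1+\|\Delta\vp\|)$. Moreover, $\io\mu=\io F'(\vp)$. Using \eqref{small} and \eqref{fL1}, we arrive at $\|e(1)\|_{V'}^2\le C\sqrt\eps$. We fix $\eps<d$ so small that, with $t':=t_0+\eps$,
\begin{equation}\label{weakclose}
\|\vp(t')-\vp^*\|_{V'}<d,\qquad\|\s(t')-\s_0\|<d .
\end{equation}

\step{Passage to a nutrient control} The function $\zeta$ just obtained is bounded and vanishes outside $\omega\times(t_0,t')$. Approximate it boundedly almost everywhere by elements of $C_c^\infty(\omega\times(t_0,t'))$. By Theorem~\ref{wp}(ii), \eqref{weakclose} remains true for one of these approximations, which we again call $\zeta$. Then $(\vp,\mu,\s+\zeta)$ solves the state system with $u=g+v$, where
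\[
v:=\pt\zeta-\Delta\zeta+P(\vp)\zeta\in\cU .
\]
Its values at $t_0$ and $t'$ are those of $(\vp,\s)$. So \eqref{weakclose} is achieved by the state system itself.

\step{Relaxation} Take $v=0$ on $(t',t'+d^2)$. From here on, constants depend only on the quantities allowed for $K$. By Lemma~\ref{free}(i), $\int_{t'}^{t'+d^2}\|R\|\,dt\le Cd$. Hence $\|\s-\s_0\|\to0$ uniformly on this interval as $d\to0$, and $e:=\vp-\vp^*$ satisfies $|\overline e|\le Cd$. For small $d$, we thus have $|\vp^*+\overline e|\le1$, and convexity gives
\[
\io\mu\,(e-\overline e)\ge\frac12\|\nabla\vp\|^2-C .
\]
Testing \eqref{ss1} by $\cN e$ yields $\frac d{dt}\|e\|_*^2+\|\nabla\vp\|^2\le C+C\|R\|\,\|e\|_*$. Therefore
\[
\sup_{[t',t'+d^2]}\|e\|_*^2+\int_{t'}^{t'+d^2}\|\nabla\vp\|^2\,dt\le Cd^2 .
\]
At some time in this interval, $\|\vp\|_V\le K$, and then $\|e\|^2\le\|e\|_V\|e\|_{V'}\le Cd$. Choosing $d$ small completes the proof.
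\end{proof}

\section{Local exact controllability}

Put $\cH:=H\times H$, $\cV:=W\times V$, and $\cO:=\{(\vp,\s)\in\cV:\|\vp\|_\infty<1\}$. The operator $\cA:=\operatorname{diag}(\Delta^2,-\Delta)$, with domain $W_2\times W$, is self-adjoint and nonnegative in $\cH$, and its form domain is $\cV$. For $X=(\vp,\s)$ with values in $\cO$, the state system becomes
\begin{equation}\label{abs}
X'+\cA X=G(X)+(0,u),\qquad G(X):=(\Delta F'(\vp)+R,\,-R),
\end{equation}
with $R$ given by \eqref{R}. Since $H^2(\Omega)$ is an algebra, $G:\cO\to\cH$ is of class $C^2$. It is bounded, together with its first two derivatives, on every bounded subset of $\cV$ on which $\|\vp\|_\infty$ stays away from $1$.

In this section, $\hat X=(\hat\vp,\hat\s)$ is a solution with $u=g$ that is regular on $I$. The operators $\cB(t):=G'(\hat X(t)):\cV\to\cH$ are uniformly bounded, and
\[
\cB(y,z)=\big(\Delta(ay)+by+\hat P(z+\Delta y),\ -by-\hat P(z+\Delta y)\big),
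\]
where $a:=F''(\hat\vp)$, $b:=P'(\hat\vp)(\hat\s+\Delta\hat\vp)-q'(\hat\vp)$ and $\hat P:=P(\hat\vp)$. By \eqref{reg},
\begin{equation}\label{coef}
a,\ \hat P,\ 1/\hat P,\ \nabla\hat P\in L^\infty(\Omega\times I),\qquad b,\ \Delta\hat P\in L^\infty(I;L^6(\Omega)),\qquad\dn\hat P=0 .
\end{equation}

Let $J=[t_a,t_b]\subset I$ have length $\ell\le1$, and put $\mathcal E(J):=H^1(J;\cH)\cap C^0(J;\cV)\cap L^2(J;W_2\times W)$. The linear equation $Y'+\cA Y=\cB Y+\mathbf f$ is well posed in $\cH$ and in $\cV$. Testing it by $Y$ and by $\cA Y$ gives, with constants independent of $J$,
\begin{equation}\label{lin}
\begin{gathered}
\|Y\|_{\mathcal E(J)}\le C\big(\|Y(t_a)\|_\cV+\|\mathbf f\|_{L^2(J;\cH)}\big),\\
\|Y(t_b)\|_\cV\le C\ell^{-1/2}\|Y(t_a)\|_\cH\quad\text{if }\mathbf f=0 .
\end{gathered}
\end{equation}
The adjoint system for $Z=(p,r)$ is
\begin{equation}\label{adj}
\begin{aligned}
-\pt p+\Delta^2p&=a\Delta p+b(p-r)+\Delta\big(\hat P(p-r)\big),\\
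-\pt r-\Delta r&=\hat P(p-r),
\end{aligned}
\end{equation}
with $\dn p=\dn\Delta p=\dn r=0$. For final data in $\cH$, it has a unique variational solution, and $\|Z(t)\|_\cH\le C\|Z(t')\|_\cH$ for $t\le t'$. For final data in $\cV$, maximal regularity, applied first to $r$ and then to $p$, shows that $Z\in\mathcal E(J)$.

We derive an observability inequality for \eqref{adj} from an elliptic Carleman estimate with a complex parameter. Fix balls $\omega_0\Subset\omega_1\Subset\omega_2\subset\omega$. By \cite[Lemma 1.1]{FI} (the construction is smooth for smooth $\Omega$), there is $d\in C^\infty(\overline\Omega)$ with $d>0$ in $\Omega$, $d=0$ on $\partial\Omega$, and $\nabla d\ne0$ in $\overline\Omega\setminus\omega_0$. For $s,\lambda\ge1$ and $\kappa\in\mathbb C$, put
\begin{gather*}
\Phi:=se^{\lambda d},\qquad|w|_s:=\|e^\Phi w\|_{L^2(\Omega)},\qquad|w|_{s,j}:=\|e^\Phi w\|_{L^2(\omega_j)},\\
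[w]:=s^{3/2}|w|_s+s^{1/2}|\nabla w|_s+s^{-1/2}\big(|\Delta w|_s+|\kappa|\,|w|_s\big).
\end{gather*}

\begin{lemma}\label{carl}
There are $\lambda$, $s_0$ and $C$ such that
\[
[w]\le C\,|(\Delta+\kappa)w|_s+Cs^{3/2}|w|_{s,0}
\]
for all $s\ge s_0$, all complex-valued $w\in W$, and all $\kappa=\kappa_1+i\kappa_2$ with $|\kappa_1|\le|\kappa_2|$.
\end{lemma}

\begin{proof}
By density, we may assume that $w$ is smooth. Let $\Phi_\pm:=se^{\pm\lambda d}$, $\varrho_\pm:=\lambda\Phi_\pm$ and $y_\pm:=e^{\Phi_\pm}w$. Take $s$ so large that $\varrho_\pm\ge\lambda^2$. Until $\lambda$ is fixed, constants do not depend on $\lambda$, $s$ or $\kappa$. Dropping the index $\pm$, we have $e^\Phi(\Delta+\kappa)w=Sy+Ay$, where
\[
Sy:=\Delta y+(|\nabla\Phi|^2+\kappa_1)y,\qquad Ay:=-2\nabla\Phi\cdot\nabla y-(\Delta\Phi)y+i\kappa_2y .
\]
On $\partial\Omega$, the function $\Phi$ is constant and $\dn y=y\,\dn\Phi$. In particular, $\io Sy\,y^\star$ is real, where ${}^\star$ denotes complex conjugation. Integration by parts gives
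\begin{align*}
2\operatorname{Re}\io Sy\,(Ay)^\star={}&\io\Big(4D^2\Phi(\nabla y,\nabla y^\star)+4D^2\Phi(\nabla\Phi,\nabla\Phi)|y|^2+2\operatorname{Re}(y^\star\nabla\Delta\Phi\cdot\nabla y)\Big)\\
&+\int_{\partial\Omega}\dn\Phi\,\Big(2|\nabla_{\rm tan}y|^2-\big(4|\dn\Phi|^2+2\kappa_1+2\Delta\Phi\big)|y|^2\Big).
\end{align*}
Here $\nabla\Phi=\pm\varrho\nabla d$, $D^2\Phi=\lambda\varrho\,\nabla d\otimes\nabla d\pm\varrho D^2d$, and $|\nabla\Delta\Phi|\le C\lambda^2\varrho\le C\varrho^2$. So the first integrand is at least
\[
4\lambda\varrho^3|\nabla d|^4|y|^2-C(\varrho|\nabla y|^2+\varrho^3|y|^2).
\]
On $\partial\Omega$, we have $y_+=y_-$, $\dn\Phi_+=-\dn\Phi_-$, and $\Delta\Phi_+-\Delta\Phi_-=2s\lambda\Delta d$. Hence the sum of the two boundary integrals is bounded in modulus by $C\Gamma$, where $\Gamma:=s^2\lambda^2\int_{\partial\Omega}|y_+|^2$. Put
\[
I_0:=\sum_\pm\io\varrho^3|y|^2,\qquad I_1:=\sum_\pm\io\varrho|\nabla y|^2,\qquad N:=\sum_\pm\big(\|Sy\|^2+\|Ay\|^2\big).
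\]
Since $\Phi_-\le\Phi_+$, we have shown that
\begin{equation}\label{c1}
N+c\lambda I_0\le2\,|(\Delta+\kappa)w|_s^2+C\lambda\int_{\omega_0}\varrho_+^3|y_+|^2+C(I_0+I_1+\Gamma).
\end{equation}
The trace inequality and $\varrho_+\ge s\lambda$ give $\Gamma\le C(I_0+\sqrt{I_0I_1})$.

To bound $I_1$, take the imaginary part of $\io\varrho\,y^\star Ay$ and the real part of $\io\varrho\,y^\star Sy$. This yields
\begin{gather*}
|\kappa_2|\io\varrho|y|^2\le\|Ay\|\,\|\varrho y\|+C\sqrt{I_0I_1},\\
\io\varrho|\nabla y|^2\le\|Sy\|\,\|\varrho y\|+|\kappa_1|\io\varrho|y|^2+C\big(I_0+\sqrt{I_0I_1}+\Gamma\big).
\end{gather*}
As $|\kappa_1|\le|\kappa_2|$ and $\|\varrho y\|^2\le\lambda^{-2}I_0$, it follows that $I_1+\Gamma\le C(I_0+\lambda^{-2}N)$. We insert this in \eqref{c1} and fix $\lambda$ large. Then $\varrho_\pm$ is comparable to $s$, and
\[
N+I_0+I_1\le C\,|(\Delta+\kappa)w|_s^2+Cs^3|w|_{s,0}^2 .
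\]
This controls the first two terms of $[w]$. The others follow from $|\kappa|\,\|y_+\|\le2\|Ay_+\|+Cs\|y_+\|_V$ and $\Delta w=(\Delta+\kappa)w-\kappa w$.
\end{proof}

\begin{lemma}\label{obs}
There is $C_0>0$, independent of $J$, such that every solution to \eqref{adj} on $J$ satisfies
\[
\|Z(t_a)\|_\cH\le\eps\,\|Z(t_b)\|_\cH+\eps^{-2}\|r\|_{L^1(\omega\times J)}\qquad\text{for }0<\eps\le\exp(-C_0/\ell^2).
\]
\end{lemma}

\begin{proof}
By density, we may assume that $Z\in\mathcal E(J)$. For $j=1,2$, fix $\chi_j\in C_c^\infty(\omega_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\omega_{j-1}$.

\step{First estimate} Let $\tau\in\RR$ and $\kappa^2=i\tau$. Both $\kappa$ and $-\kappa$ are allowed in Lemma~\ref{carl}. For $y\in W_2$, put $w:=(\Delta-\kappa)y\in W$, so that $(\Delta+\kappa)w=(\Delta^2-i\tau)y$. Integrating by parts, we obtain
\[
|w|_{s,0}^2\le\io\chi_1e^{2\Phi}|w|^2=\io y\,(\Delta-\kappa)(\chi_1e^{2\Phi}w^\star)\le Cs^{1/2}\,[w]\,|y|_{s,1}.
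\]
Lemma~\ref{carl}, applied to $w$ and to $y$, and Young's inequality now give
\[
[w]\le C|(\Delta^2-i\tau)y|_s+Cs^{7/2}|y|_{s,1},\qquad[y]\le C|w|_s+Cs^{3/2}|y|_{s,0}.
\]
The second inequality also implies $|\tau|\,|y|_s\le|\kappa|s^{1/2}[y]\le Cs[w]+Cs^{5/2}[y]$. Altogether,
\begin{equation}\label{c4}
s^3|y|_s+s^2|\nabla y|_s+s|\Delta y|_s+s^{-1}|\tau|\,|y|_s\le C|(\Delta^2-i\tau)y|_s+Cs^{7/2}|y|_{s,1}.
\end{equation}

\step{Second estimate} Let $\eta\ge0$ be a Lipschitz function of time that vanishes outside $(t_a,t_b)$. Put $\tilde p:=\eta p$ and $\tilde r:=\eta r$. We write $\|\cdot\|_s$ and $\|\cdot\|_{s,j}$ for the $L^2(\RR)$ norms in time of $|\cdot|_s$ and $|\cdot|_{s,j}$, and set
\begin{align*}
M:={}&s^3\|\tilde p\|_s+s^2\|\nabla\tilde p\|_s+s\|\Delta\tilde p\|_s+s^{-1}\|\pt\tilde p\|_s\\
&+s^{5/2}\|\tilde r\|_s+s^{3/2}\|\nabla\tilde r\|_s+s^{1/2}\big(\|\Delta\tilde r\|_s+\|\pt\tilde r\|_s\big).
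\end{align*}
Take the Fourier transform in time. Apply \eqref{c4} to the transform of $\tilde p$, and Lemma~\ref{carl}, with $\kappa=i\tau$ and multiplied by $s$, to that of $\tilde r$. Plancherel's theorem gives
\[
M\le C\|(-\pt+\Delta^2)\tilde p\|_s+Cs\|(\pt+\Delta)\tilde r\|_s+Cs^{7/2}\|\tilde p\|_{s,1}+Cs^{5/2}\|\tilde r\|_{s,1}.
\]
We have $|by|_s\le C\|b\|_3(s|y|_s+|\nabla y|_s)$, and the same holds with $\Delta\hat P$ in place of $b$. By \eqref{coef}, the right-hand sides of \eqref{adj} therefore contribute at most $Cs^{-1/2}M$. For large $s$, we get
\begin{equation}\label{M1}
M\le C\big(\|\eta'p\|_s+s\|\eta'r\|_s+s^{7/2}\|\tilde p\|_{s,1}+s^{5/2}\|\tilde r\|_{s,1}\big).
\end{equation}

To remove the local term in $\tilde p$, multiply $\hat P\tilde p=-\pt\tilde r-\Delta\tilde r+\hat P\tilde r+\eta'r$ by $\chi_2e^{2\Phi}\tilde p$ and integrate by parts. Since $\eta'r\,\tilde p=\tilde r\,\eta'p$ and $\hat P\ge c$, this gives
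\[
\|\tilde p\|_{s,1}^2\le C\|\tilde r\|_{s,2}\big(sM+\|\eta'p\|_s\big).
\]
By Young's inequality, the two local terms in \eqref{M1} can thus be replaced by $Cs^8\|\tilde r\|_{s,2}$. On $\omega_2\times\RR\subset\RR^4$, Nash's inequality implies
\[
\|\xi\|_{L^2}\le s^{-9}\|\xi\|_{H^1}+Cs^{18}\|\xi\|_{L^1}.
\]
We apply this to $\xi=e^\Phi\tilde r$, whose $H^1$ norm is at most $CM$, and absorb the resulting term $CM/s$. With
\[
n(t):=|p(t)|_s+s|r(t)|_s,\qquad\Theta:=\|r\|_{L^1(\omega\times J)},
\]
we arrive, for all large $s$, at
\begin{equation}\label{M2}
s^{3/2}\|\eta n\|_{L^2(J)}\le C_1\|\eta'n\|_{L^2(J)}+e^{Cs}\|\eta\|_{L^\infty(J)}\,\Theta .
\end{equation}

\step{Conclusion of the proof} Put $\gamma:=s^{3/2}/(2C_1)$, and take $\eta(t):=e^{\gamma\operatorname{dist}(t,\partial J)}-1$ on $J$. Then $|\eta'|=\gamma(\eta+1)$, and \eqref{M2} gives
\[
\|\eta n\|_{L^2(J)}\le\|n\|_{L^2(J)}+e^{Cs}e^{\gamma\ell/2}\Theta .
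\]
On the middle third of $J$, we have $\eta\ge e^{\gamma\ell/3}-1$. Moreover, $c\|Z(t_a)\|_\cH\le n(t)\le e^{Cs}\|Z(t_b)\|_\cH$ on $J$. Hence
\[
(e^{\gamma\ell/3}-1)\|Z(t_a)\|_\cH\le e^{Cs}\ell^{-1/2}\big(\|Z(t_b)\|_\cH+e^{\gamma\ell/2}\Theta\big).
\]
If $s\ge C_2\ell^{-2}$ with $C_2$ large, then $2e^{Cs}\ell^{-1/2}\le e^{\gamma\ell/6}$, and the assertion follows with $\eps=e^{-\gamma\ell/6}$. These values of $\eps$ fill an interval of the required form.
\end{proof}

\begin{theorem}\label{local}
For every $\ell_0>0$, there is $\delta_0>0$ with the following property. If $[t',t'+\ell_0]\subset I$ and $\|X_0-\hat X(t')\|_\cV\le\delta_0$, then there is $v\in\cU$ such that the solution with $u=g+v$ and $X(t')=X_0$ satisfies $X(t'+\ell_0)=\hat X(t'+\ell_0)$.
\end{theorem}

\begin{proof}
Let $J$ and $\eps$ be as in Lemma~\ref{obs}, and let $Y_0\in\cH$. By that lemma and the Hahn--Banach theorem, there are $Y_1\in\cH$ and $v\in L^\infty(\omega\times J)$ with
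\begin{equation}\label{dual}
\|Y_1\|_\cH\le\eps\|Y_0\|_\cH,\qquad\|v\|_{L^\infty(\omega\times J)}\le\eps^{-2}\|Y_0\|_\cH,
\end{equation}
such that $(Y_0,Z(t_a))_\cH+\int_{\omega\times J}vr=(Y_1,Z(t_b))_\cH$ for all solutions to \eqref{adj}. This identity means that the linear equation with $\mathbf f=(0,v)$ carries $Y_0$ to $Y_1$.

We may assume that $\ell_0\le1$. Split $[t',t'+\ell_0)$ into consecutive intervals $I_j=[t_j,t_{j+1}]$, $j\ge1$, of lengths $2\ell_j$, where $\ell_j:=3\ell_0/(\pi j)^2$. Define $\delta_1:=\delta_0$ and $\delta_{j+1}:=\delta_j^{11/10}$. The difference $Y:=X-\hat X$ has to solve
\[
Y'+\cA Y=\cB Y+\mathcal Q(t,Y)+(0,v),\qquad\mathcal Q(t,Y):=G(\hat X+Y)-G(\hat X)-\cB Y .
\]
For $Y,\tilde Y$ near zero in $\cV$, we have $\mathcal Q(t,0)=0$ and
\[
\|\mathcal Q(t,Y)-\mathcal Q(t,\tilde Y)\|_\cH\le C(\|Y\|_\cV+\|\tilde Y\|_\cV)\,\|Y-\tilde Y\|_\cV .
\]

Suppose that $\|Y(t_j)\|_\cV\le\delta_j$. On the first half of $I_j$, use the control \eqref{dual} with $Y_0=Y(t_j)$ and $\eps=\delta_j^{1/5}$. On the second half, take $v=0$. Then $|v|\le C\delta_j^{3/5}$. By \eqref{lin}, the solution $Y^{\rm lin}$ to the linear equation satisfies
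\[
\|Y^{\rm lin}\|_{\mathcal E(I_j)}\le C\delta_j^{3/5},\qquad\|Y^{\rm lin}(t_{j+1})\|_\cV\le C\ell_j^{-1/2}\delta_j^{6/5}.
\]
The contraction principle and \eqref{lin} provide a solution to the nonlinear equation, with the same initial value and the same control, such that $\|Y-Y^{\rm lin}\|_{\mathcal E(I_j)}\le C\delta_j^{6/5}$. Hence $\|Y(t_{j+1})\|_\cV\le C\ell_j^{-1/2}\delta_j^{6/5}\le\delta_{j+1}$.

All the smallness conditions used in this step hold if $\ln(1/\delta_j)\ge C/\ell_j^2$. Since $\ln(1/\delta_j)=(11/10)^{j-1}\ln(1/\delta_0)$, this is true for every $j$ once $\delta_0$ is small. The bounds on $I_j$ are summable over $j$. Thus $v$ is bounded, $Y\in\mathcal E([t',t'+\ell_0])$, and $Y(t'+\ell_0)=0$. The function $\hat X+Y$ stays separated from $\pm1$ and gives a solution in the sense of Section 2. By uniqueness, it is the solution associated with $v$.
\end{proof}

\section{The control problem}

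\paragraph{Exact controllability.} We can now solve {\bf (EC)}.

\begin{theorem}\label{main}
Assume {\bf (H1)}--{\bf (H3)}. Let $T>0$, and let $\omega\subset\Omega$ be open and nonempty. Let $(\vp_0,\s_0)\in\cX$, and let $(\hat\vp,\hat\mu,\hat\s)$ be the solution to the state system with $u=g$ and any initial value in $\cX$. Then there is $v\in\cU$ such that the solution to \eqref{ss1}--\eqref{ss5} with $u=g+v$ satisfies
\[
\vp(T)=\hat\vp(T),\qquad\s(T)=\hat\s(T).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{regular}, $\hat X=(\hat\vp,\hat\s)$ is regular on an interval $I=[t_1,t_1+3\ell]\subset(0,T)$. For each $k\in\mathbb N$, we construct a control in stages.

\step{Removing the tumor and steering the nutrient} The Neumann heat equation is approximately controllable in $H$ by bounded controls supported in $\omega$. This follows by duality, because a solution to the adjoint equation is analytic in space and so vanishes if it vanishes in $\omega\times(0,t_1)$. Choose $v_k\in\cU$ such that the solution to
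\[
\pt S-\Delta S=g+v_k,\qquad S(0)=\s_0
\]
satisfies $\|S(t_1)-\hat\s(t_1)\|<1/k$. Let $\delta>0$ be small. On an initial interval $(0,\tau)$ with $\tau<\delta$, use the control of Theorem~\ref{steer} for the target $\vp^*=-1+\delta$. On $(\tau,t_1)$, use $v_k$.

As $\delta\to0$, both $\|1+\vp(\tau)\|$ and $\|\s(\tau)-S(\tau)\|$ tend to zero. By Lemma~\ref{free}(ii), so does the $L^2$ norm of $R$ on $\Omega\times(\tau,t_1)$. There $\s-S$ solves the heat equation with source $-R$. We can therefore fix $\delta$ such that $\|\s(t_1)-\hat\s(t_1)\|<1/k$.

\step{Rebuilding the tumor} Apply Theorem~\ref{steer} at the time $t_1$, with $\vp^*=\hat\vp(t_1)$. We obtain $\tau_k<\min\{\ell,1/k\}$ and a control such that the state $X_k=(\vp_k,\s_k)$ satisfies
\[
\|X_k(t_1+\tau_k)-\hat X(t_1)\|_\cH\le3/k,\qquad\|\vp_k(t_1+\tau_k)\|_V\le K,
\]
with $K$ independent of $k$.

\step{Joining the target} Let the system evolve with $v=0$ after $t_1+\tau_k$. Since $g(\cdot+\tau_k)\to g$ in $L^2(t_1,t_1+\ell;H)$, Theorem~\ref{wp}(ii) applies to $X_k(\cdot+\tau_k)$ on $[t_1,t_1+\ell]$. By Chebyshev's inequality, there are times $s_k\in[t_1,t_1+\ell]$ such that, for $t_k':=s_k+\tau_k$,
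\[
\|\vp_k(t_k')\|_W+\|\mu_k(t_k')\|_V\le C,\qquad\|\vp_k(t_k')-\hat\vp(s_k)\|+\|\s_k(t_k')-\hat\s(s_k)\|_V\to0,
\]
and \eqref{ss2} holds at $t_k'$. By interpolation, $\|\vp_k(t_k')-\hat\vp(s_k)\|_\infty\to0$. Hence $\vp_k(t_k')$ is uniformly separated from $\pm1$ for large $k$, and \eqref{ss2} bounds it in $H^3(\Omega)$. Interpolating once more and using $\hat X\in C^0(I;\cV)$, we get
\[
\|X_k(t_k')-\hat X(t_k')\|_\cV\to0 .
\]
For large $k$, Theorem~\ref{local} provides a control on $(t_k',t_k'+\ell)$ with $X_k(t_k'+\ell)=\hat X(t_k'+\ell)$. We put $v=0$ afterwards. By uniqueness, the two solutions then agree up to the time $T$. The complete control consists of finitely many bounded pieces, so it belongs to $\cU$.
\end{proof}

\paragraph{Tracking of arbitrary targets.} Theorem~\ref{main} holds on every time interval, so it can be applied repeatedly.

\begin{theorem}\label{track}
Assume {\bf (H1)}--{\bf (H3)}, and let $(\vp_0,\s_0)\in\cX$. Let $\vp_Q\in C^0(\overline Q)$ satisfy $|\vp_Q|\le1$, and let $\s_Q\in C^0([0,T];H)$. For every $\delta>0$, there are $v\in\cU$ and a finite union $E\subset[0,T]$ of closed intervals, with $T\in E$ and $|[0,T]\setminus E|\le\delta$, such that the solution with $u=g+v$ satisfies
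\[
\|\vp(t)-\vp_Q(t)\|_\infty+\|\s(t)-\s_Q(t)\|\le\delta\qquad\text{for all }t\in E .
\]
\end{theorem}

\begin{proof}
We may assume that $\delta<T$. The space $\cV$ is dense in $C^0(\overline\Omega)\times H$. Hence there are finitely many $X_1^*,\dots,X_m^*\in\cO$ and a partition of $[0,T]$ into intervals, on the $i$-th of which $(\vp_Q,\s_Q)$ stays within $\delta/2$ of $X_i^*$ in the norm of $C^0(\overline\Omega)\times H$.

Consider \eqref{abs} with $u=g$ and the initial value $X_i^*$ at a time $t'$. By the contraction principle, its solution stays within $\delta/2$ of $X_i^*$, in the same norm, during a time $\ell>0$. We can take $\ell$ independent of $i$ and $t'$, because $G$ is locally Lipschitz and $\|g\|_{L^2(t',t'+\ell;H)}\to0$ uniformly in $t'$ as $\ell\to0$.

Refine the partition into intervals of length at most $\ell$. On each of them in turn, use Theorem~\ref{main} to join the solution just described within the first fraction $\delta/T$ of the interval, and take $v=0$ on the remainder. The closures of these remainders form the set $E$.
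\end{proof}

\begin{corollary}\label{value}
Assume {\bf (H1)}--{\bf (H3)}. Let $(\vp_0,\s_0)\in\cX$, $\vp_Q\in L^2(Q)$, $\vp_\Omega\in H$, and $\beta_Q,\beta_\Omega,\beta_u\ge0$. Let $j(M,\beta_u)$ be the infimum of the cost \eqref{cost} over all $v\in\cU$ with $|v|\le M$. Then
\[
\lim_{M\to\infty,\ \beta_u\to0}j(M,\beta_u)=\frac{\beta_Q}2\int_Q(|\vp_Q|-1)_+^2+\frac{\beta_\Omega}2\io(|\vp_\Omega|-1)_+^2 .
\]
In particular, the limit is zero for all targets with values in $[-1,1]$, whatever $T$ and $\omega$ are.
\end{corollary}

\begin{proof}
The right-hand side is a lower bound for $j$, since $|\vp|\le1$. Conversely, truncate $\vp_Q$ and $\vp_\Omega$ at $\pm1$. Choose a function in $C^0(\overline Q)$, with values in $[-1,1]$, that is close to the first truncation in $L^2(Q)$ and whose value at $T$ is close to the second in $H$. Apply Theorem~\ref{track} to it. The exceptional times contribute little to the cost, again because $|\vp|\le1$. The resulting control is admissible for all large $M$, and the last term of \eqref{cost} vanishes as $\beta_u\to0$.
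\end{proof}

\begin{remark}
The positivity of $P$ in $(-1,1)$ cannot be dropped. If $P(r_0)=0$ for some $r_0\in(-1,1)$, then $\vp\equiv r_0$ and $\mu\equiv F'(r_0)$ solve \eqref{ss1}--\eqref{ss2} for every control. Nor can Theorem~\ref{main} hold with a bound on $v$ that is independent of $T$, because $\frac d{dt}\io(\vp+\s)=\io u$.
\end{remark}

\begin{remark}
Our results describe what the model permits; they do not propose a treatment. The controls change sign, we have no quantitative bound on their size, and $\s$ is not required to stay nonnegative. During the short steering phases, the tumor phase fills most of $\Omega$. The proof also uses both the singularity of $F$ and the condition $P(\pm1)=0$, so it does not apply to the potentials of polynomial growth treated in \cite{CGRS}. Whether every solution is separated from the pure phases at all positive times remains open; we only needed Theorem~\ref{regular}.
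\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BDMM} M. Bag, S. Dharmatti, S. Majumdar, D. Mitra, Local controllability of the Cahn--Hilliard--Burgers' equation around certain steady states, arXiv:2601.22611.

\bibitem{BCGM} V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, Feedback stabilization of the Cahn--Hilliard type system for phase separation, J. Differential Equations 262 (2017), 2286--2334.

\bibitem{CC} N. Carre\~no, E. Cerpa, Local controllability of the stabilized Kuramoto--Sivashinsky system by a single control acting on the heat equation, J. Math. Pures Appl. 106 (2016), 670--694.

\bibitem{CRW} C. Cavaterra, E. Rocca, H. Wu, Long-time dynamics and optimal control of a diffuse interface model for tumor growth, Appl. Math. Optim. 83 (2021), 739--787.

\bibitem{CGMR} P. Colli, G. Gilardi, G. Marinoschi, E. Rocca, Sliding mode control for a phase field system related to tumor growth, Appl. Math. Optim. 79 (2019), 647--670.

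\bibitem{CGRS} P. Colli, G. Gilardi, E. Rocca, J. Sprekels, Optimal distributed control of a diffuse interface model of tumor growth, Nonlinearity 30 (2017), 2518--2546; arXiv:1601.04567.

\bibitem{CSS} P. Colli, A. Signori, J. Sprekels, Optimal control of a phase field system modelling tumor growth with chemotaxis and singular potentials, Appl. Math. Optim. 83 (2021), 2017--2049.

\bibitem{Co} J.-M. Coron, Control and Nonlinearity, Amer. Math. Soc., Providence, 2007.

\bibitem{FGR} S. Frigeri, M. Grasselli, E. Rocca, On a diffuse interface model of tumor growth, European J. Appl. Math. 26 (2015), 215--243.

\bibitem{FI} A. V. Fursikov, O. Yu. Imanuvilov, Controllability of Evolution Equations, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GGG} C. G. Gal, A. Giorgini, M. Grasselli, The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases, Discrete Contin. Dyn. Syst. 43 (2023), 2270--2304.

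\bibitem{GH} O. Glass, T. Horsin, Approximate Lagrangian controllability for the 2-D Euler equation. Application to the control of the shape of vortex patches, J. Math. Pures Appl. 93 (2010), 61--90.

\bibitem{GK} S. Guerrero, K. Kassab, Carleman estimate and null controllability of a fourth order parabolic equation in dimension $N\ge2$, J. Math. Pures Appl. 121 (2019), 135--161.

\bibitem{GR} B. Gustafsson, J. Roos, Partial balayage on Riemannian manifolds, J. Math. Pures Appl. 118 (2018), 82--127.

\bibitem{GS} B. Gustafsson, M. Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, Nonlinear Anal. 22 (1994), 1221--1245.

\bibitem{Gu} P. Guzm\'an, Local exact controllability to the trajectories of the Cahn--Hilliard equation, Appl. Math. Optim. 82 (2020), 279--306.

\bibitem{HZO} A. Hawkins-Daarud, K. G. van der Zee, J. T. Oden, Numerical simulation of a thermodynamically consistent four-species tumor growth model, Int. J. Numer. Methods Biomed. Eng. 28 (2012), 3--24.

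\bibitem{HMT} V. Hern\'andez-Santamar\'ia, S. Majumdar, L. de Teresa, Global controllability of the Cahn--Hilliard equation, arXiv:2512.12562.

\bibitem{LR} G. Lebeau, L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem{Mo} J.-J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, J. Differential Equations 26 (1977), 347--374.

\bibitem{Ro} J.-F. Rodrigues, Obstacle Problems in Mathematical Physics, North-Holland, Amsterdam, 1987.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Vi} A. Visintin, Differential Models of Hysteresis, Springer, Berlin, 1994.

\end{thebibliography}

\end{document}
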